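\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\ud}{\,\mathrm d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Optimal density estimates for the product of two random matrices with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the squared singular values of the product of two coupled complex Gaussian matrices of sizes $L\times M$ and $M\times n$. The coupling matrix and the dimensions $L,M\ge n$ are arbitrary. We prove that at every $x>0$ the one-point function differs from a density given by an explicit spectral curve by at most $Cn^{1/4}M^{1/2}/x$. The constant $C$ is absolute and the exponents are optimal. This gives the limiting mean distribution for all limiting coupling spectra and aspect ratios, extending a theorem of Silva and Zhang on the confluent, almost square case. We also obtain the sine kernel wherever the density is large compared with this error, the Airy kernel at a regular right edge, and the Meijer G-kernel at the origin. The proof is a saddle point analysis on contours built from a Herglotz factorization of the derivative of the phase.
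\end{abstract}

\tableofcontents

\section{Introduction}

The squared singular values of a product of independent complex Ginibre matrices form a determinantal point process \cite{AIK}. Its kernel converges to a Meijer G-kernel at the origin \cite{KZ}, and to the sine and Airy kernels in the bulk and at the soft edge \cite{LWZ}. Akemann and Strahov \cite{AS1} found that the determinantal structure survives when two factors are coupled. Liu \cite{Liu}, and then Akemann, Checinski, Liu and Strahov \cite{ACLS}, enlarged their model to the distribution
\begin{equation}\label{model}
\frac1{\widehat Z}\exp\Big(-\beta\Tr X_1X_1^*-\Tr QX_2X_2^*+\Tr\big(\Omega X_1X_2+(\Omega X_1X_2)^*\big)\Big)\ud X_1\ud X_2
\end{equation}
on complex matrices $X_1$ and $X_2$ of sizes $L\times M$ and $M\times n$, with $L,M\ge n$. Here $\beta>0$, $Q$ is positive definite, and the $n\times L$ matrix $\Omega$ is the coupling. Write $a_1,\dots,a_n$ for the eigenvalues of $\Omega\Omega^*$ and $b_1,\dots,b_M$ for those of $\beta Q$. The model is well defined exactly when
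\begin{equation}\label{adm}
0\le a_j<b_i\qquad\text{for all }i,j.
\end{equation}
We are interested in the squared singular values of $Y=X_1X_2$. Up to normalization, $Y$ is the sample cross-covariance matrix of two correlated Gaussian vectors.

The works \cite{AS1,AS2,Liu,ACLS} determine the limits of this process at the origin, when $L-n$ and $M-n$ are fixed and all but finitely many of the $a_j$, and of the $b_i$, coincide. The behavior away from the origin was left open in \cite{AS1,Liu}. Silva and Zhang \cite{SZ} settled it in the confluent case, where $a_j\equiv\alpha^2$, $b_i\equiv\beta^2$, and $L-n$ and $M-n$ are fixed. Through a $4\times4$ Riemann--Hilbert problem they proved that the rescaled one-point function converges, locally uniformly on $(0,\infty)$, to the density of one component of a vector equilibrium measure. They also obtained the Meijer G-kernel and indicated the sine and Airy limits.

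For general correlations, a self-consistent equation for the global density of a real cross-correlation model was derived in the physics literature \cite{Vin}. Bulk universality was recently proved for noncomposite polynomials in Wigner matrices \cite{GHW}. That setting has no deterministic matrix such as $\Omega$, and the result concerns convergence of point processes rather than pointwise estimates of the density.

In this paper we estimate the one-point function of \eqref{model} under the condition \eqref{adm} alone. The estimate is non-asymptotic, its constant does not depend on any parameter, and it holds at every point of $(0,\infty)$, including edges, cusps and outliers.

\section{Statement of results}

\subsection{The correlation kernel}
Put $\kappa=L-n$, $\nu=M-n$, and
\[
R(u)=\frac{\prod_{j=1}^n(u-a_j)}{\prod_{i=1}^M(u-b_i)},\qquad
\phi(u)=u^{-\kappa/2}I_\kappa(2\sqrt u),\qquad \psi(u)=2u^{\kappa/2}K_\kappa(2\sqrt u),
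\]
where $I_\kappa$ and $K_\kappa$ are the modified Bessel functions. The function $\phi$ is entire, and $\psi$ is analytic off $\R_-=(-\infty,0]$. By \cite[Theorem 1.3]{ACLS}, the squared singular values of $Y$ form a determinantal point process with kernel
\begin{equation}\label{kernel}
K_n(x,y)=\frac1{(2\pi i)^2}\oint_{\gamma_b}\ud u\oint_{\gamma_a}\ud v\,\frac{\phi(vx)\psi(uy)}{v-u}\,\frac{R(u)}{R(v)}.
\end{equation}
The contours $\gamma_a$ and $\gamma_b$ are positively oriented, have disjoint interiors, and surround the $a_j$ and the $b_i$ respectively. Multiple parameters are allowed. We have multiplied the kernel of \cite{ACLS} by $(y/x)^{\kappa/2}$, which does not affect the correlation functions.

\subsection{The spectral curve}
Let $\HH$ be the upper half-plane, and set
\[
g(u)=\sum_{j=1}^n\frac1{u-a_j}-\sum_{i=1}^M\frac1{u-b_i},\qquad \X(u)=g(u)\big(\kappa+ug(u)\big).
\]
The spectral curve of the model is $x=\X(u)$. For $x>0$ we define
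\begin{equation}\label{rho}
\rho_n(x)=\frac{\im\big(ug(u)\big)}{\pi x}\qquad\text{if }u\in\HH,\quad \X(u)=x,\quad \im\big(ug(u)\big)>0,
\end{equation}
and $\rho_n(x)=0$ if there is no such $u$.

\begin{thm}\label{thm:curve}
For each $x>0$ at most one $u$ satisfies the conditions in \eqref{rho}, and $x\rho_n(x)\le\sqrt{nM}$. On the interval $(\max a_j,\min b_i)$ the function $\X$ has a unique minimum point $u_+$, and $\rho_n(x)=0$ for $x\ge x_+:=\X(u_+)$.
\end{thm}

\subsection{Limiting mean distribution}
Throughout the paper,
\[
\N=n^{1/4}M^{1/2}.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $L,M\ge n\ge1$, all parameters satisfying \eqref{adm} and all $x>0$,
\begin{equation}\label{main}
x\,\big|K_n(x,x)-\rho_n(x)\big|\le\frac{C\N^4}{\big(\N+x\rho_n(x)\big)^3}\le C\,n^{1/4}M^{1/2}.
\end{equation}
\end{thm}

The bound does not involve $L$. Suppose that $M=O(n)$ and use the scale $nK_n(n^2x,n^2x)$ of \cite{SZ}. Then the error is $O(n^{-1/4}/x)$ on the whole half-line, and it is $O(n^{-1})$ on compact subsets of the bulk. The exponents in the uniform bound cannot be lowered.

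\begin{prop}\label{prop:opt}
If $x|K_n(x,x)-\rho_n(x)|\le Cn^sM^t$ holds for all parameters and all $x>0$, then $t\ge\frac12$ and $s+t\ge\frac34$. In particular $n^sM^t\ge\N$ whenever $n\le M$.
\end{prop}

We now pass to the limit. Here the parameters depend on $n$.

\begin{thm}\label{thm:limit}
Suppose that $\kappa/n\to k<\infty$, and that $\frac1n\sum_j\delta_{a_j}$ and $\frac1n\sum_i\delta_{b_i}$ converge weakly to finite measures $\mathfrak a$ and $\mathfrak b$ on $[0,\infty)$. Define $\varrho$ by \eqref{rho}, with $\kappa$ replaced by $k$ and $g$ replaced by
\[
g_\infty(u)=\int\frac{\ud(\mathfrak a-\mathfrak b)(t)}{u-t}.
\]
Then $\varrho$ is well defined and continuous on $(0,\infty)$, and
\[
\lim_{n\to\infty}nK_n(n^2x,n^2x)=\varrho(x)
\]
uniformly on compact subsets of $(0,\infty)$. If moreover $\max b_i$ and $(\min b_i-\max a_j)^{-1}$ stay bounded, then $\varrho$ is a probability density.
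\end{thm}

For $\mathfrak a=\delta_{\alpha^2}$, $\mathfrak b=\delta_{\beta^2}$ and $k=0$ the curve becomes
\[
x=\frac{(\beta^2-\alpha^2)^2\,u}{(u-\alpha^2)^2(u-\beta^2)^2}.
\]
This is the rational parametrization of \cite[Theorem 2.2]{SZ}, and Theorem \ref{thm:limit} then reduces to \cite[Theorem 2.3]{SZ}.

\subsection{Local scaling limits of the correlation kernel}
In the next two theorems, $h$ is a positive function defined in \eqref{hdef}. The factor $h(y)/h(x)$ does not change the correlation functions.

\begin{thm}\label{thm:sine}
For each $T>0$ there is a constant $C_T$, depending only on $T$, with the following property. Let $x_0>0$ satisfy $\ell:=x_0\rho_n(x_0)\ge C_T\N$. Put $x=x_0+s/\rho_n(x_0)$ and $y=x_0+t/\rho_n(x_0)$ with $s,t\in[-T,T]$. Then
\[
\left|\frac{h(y)}{h(x)}\frac{K_n(x,y)}{\rho_n(x_0)}-\frac{\sin\pi(s-t)}{\pi(s-t)}\right|\le C_T\Big(\frac{\N}{\ell}\Big)^4.
\]
\end{thm}

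In the setting of Theorem \ref{thm:limit}, the sine kernel therefore appears at every point where $\varrho>0$, with error $O(1/n)$.

\begin{thm}\label{thm:airy}
Fix $\delta\in(0,1)$. Suppose that $L,M\le n/\delta$, and that all $a_j$ and $b_i$ are at distance at least $\delta u_+$ from $u_+$. Put
\[
\varsigma=\Big(\tfrac12\big(\kappa+2u_+g(u_+)\big)^2\X''(u_+)\Big)^{1/3},\qquad x=x_++\varsigma s,\qquad y=x_++\varsigma t.
\]
Then, as $n\to\infty$, uniformly for bounded real $s$ and $t$,
\[
\varsigma\,\frac{h(y)}{h(x)}K_n(x,y)\to\frac{\mathrm{Ai}(s)\mathrm{Ai}'(t)-\mathrm{Ai}'(s)\mathrm{Ai}(t)}{s-t}.
\]
\end{thm}

The separation hypothesis is the usual one that excludes outliers, compare \cite{HHN}. It holds automatically in the confluent case.

\begin{thm}\label{thm:hard}
Let $\kappa$ and $\nu$ be fixed, put $T_n=\sum_ib_i-\sum_ja_j$, and suppose that $\max b_i/T_n\to0$. Then, uniformly for $x,y$ in compact subsets of $(0,\infty)$,
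\[
\frac1{T_n}K_n\Big(\frac x{T_n},\frac y{T_n}\Big)\to\int_0^1G^{1,0}_{0,3}\Big({-\atop0,-\nu,-\kappa}\Big|\,tx\Big)\,G^{2,0}_{0,3}\Big({-\atop\nu,\kappa,0}\Big|\,ty\Big)\ud t.
\]
\end{thm}

In the confluent case $T_n=n(\beta^2-\alpha^2)+\nu\beta^2$, and we recover \cite[Theorem 2.4]{SZ} up to equivalence of kernels. We do not treat real or non-Gaussian entries or the local limits at the other soft edges, and we do not generalize the equilibrium problem of \cite{SZ}.

\subsection{About the proofs and plan of the paper}
We apply the saddle point method to \eqref{kernel}. It is a familiar scheme to let the two contours cross at a pair of conjugate critical points and to read the sine kernel off the residue \cite{Ok}. For models with arbitrary parameters it was used in \cite{GP,CNV}, among others. The difficulty is to find contours whose estimates are uniform in all the parameters.

To do this we write the derivative of the phase as $f'=Pq'$. Here $P$ maps $\HH$ into itself, and $q$ is an elementary function depending only on the saddle point and one real number. This is an instance of the factorization of generalized Nevanlinna functions \cite{DLLS}, and we prove it directly. Our contours bisect the angle between the gradient lines of $-\re f$ and those of $\im q$. They descend almost as fast as the steepest paths, while their geometry is governed by $q$ alone.

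Section \ref{sec:curve} contains the factorization and the proof of Theorem \ref{thm:curve}. Section \ref{sec:aux} gives the estimates for Bessel functions, and Section \ref{sec:contours} constructs the contours. The remaining results are proved in Section \ref{sec:proofs}.

\paragraph{Assumptions and notations}
The letters $c,C$ denote positive constants, which are absolute unless we say otherwise. We write $s\asymp t$ for $ct\le s\le Ct$. Roots and logarithms are principal, and values on $\R_-$ are limits from $\HH$.

Multiplying all $a_j$ and $b_i$ by $x_0$ turns $K_n(x,y)$ into $x_0K_n(x_0x,x_0y)$ and $\rho_n(x)$ into $x_0\rho_n(x_0x)$. We may therefore assume that the point under study is $x_0=1$, and we write $\ell=\rho_n(1)$.

\section{Analysis of the spectral curve}\label{sec:curve}

\subsection{The phase function and its factorization}
Define
\[
w(u)=\sqrt{u+\kappa^2/4},\qquad\theta=w-\frac\kappa2,\qquad\Phi=2w-\kappa\log\Big(w+\frac\kappa2\Big),\qquad f=\log R-\Phi.
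\]
The function $w$ maps $\HH$ onto the first quadrant, and $\theta(\theta+\kappa)=u$. Moreover
\[
f'=g-r,\qquad r:=\Phi'=\frac\theta u=\frac1{w+\kappa/2}.
\]
Thus $u\in\HH$ satisfies the conditions in \eqref{rho} with $x=1$ if and only if $f'(u)=0$, and in that case $\pi\ell=\im w(u)$. We shall use the identities
\begin{gather}
\X-1=(\kappa+ug+ur)f',\label{Xf}\\
\im f'(u)=\im u\,\Big(\sum_i\frac1{|u-b_i|^2}-\sum_j\frac1{|u-a_j|^2}\Big)+\frac{\im w}{|w+\kappa/2|^2}.\label{imf}
\end{gather}
With $p(u)=|r(u)|\im u$ we also have
\begin{equation}\label{key}
|f'(u)|\im u\ge\min\Big(\frac{p(u)}2,\frac{p(u)^2}{4M}\Big)-n,\qquad u\in\HH.
\end{equation}
To see this, let $g_b=\sum_i(u-b_i)^{-1}$. If $|g_b|\le|r|/2$, then $|g_b+r|\ge|r|/2$. Otherwise, since $\im r<0$, the Cauchy--Schwarz inequality gives
\[
|g_b+r|\ge\im u\sum_i|u-b_i|^{-2}\ge\frac{|r|^2\im u}{4M}.
\]
Finally $|\sum_j(u-a_j)^{-1}|\le n/\im u$, and \eqref{key} follows.

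Fix $\sigma\in(\max a_j,\min b_i)$ and put $H(u)=u(u-\sigma)f'(u)$. This function has three properties.
\begin{itemize}
\item It is continuous on $\overline\HH$, apart from simple poles with negative residues at the $b_i$ and the nonzero $a_j$.
\item At all other real points, $\im H(t)=(\sigma-t)\im w(t)$. This is positive for $t<-\kappa^2/4$ and zero otherwise.
\item $H(u)=-u^{3/2}+O(u)$ as $u\to\infty$.
\end{itemize}

\begin{lem}\label{lem:factor}
For every $\epsilon>0$ the function $H+i\epsilon$ has a zero in $\HH$.

Suppose either that $\epsilon\ge0$ and $\omega\in\HH$ is a zero of $H+i\epsilon$, or that $\epsilon=0$, $\omega\in(0,\sigma]$, $H(\omega)=0$ and $H'(\omega)\le0$. Then
\[
P(u)=\frac{H(u)+i\epsilon}{(u-\omega)(u-\bar\omega)}
\]
maps $\HH$ into $\HH$, and
\begin{equation}\label{poisson}
\im P(u)\ge\frac{\im u}\pi\int_{-\infty}^{-\kappa^2/4}\frac{(\sigma-t)\im w(t)}{|t-\omega|^2|t-u|^2}\ud t.
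\end{equation}
In particular, $H+i\epsilon$ has no zero in $\HH$ other than $\omega$, and a zero in $\HH$ is simple.
\end{lem}

\begin{proof}
Consider a large upper half-disc, indented by small semicircles at the poles. On the lower part of its boundary $\im(H+i\epsilon)>0$, so the argument of $H+i\epsilon$ changes there by $\pi/2+o(1)$. On the large semicircle it changes by $3\pi/2+o(1)$. Hence there is a zero inside.

The function $P$ is analytic in $\HH$ and tends to $0$ at infinity. Its imaginary part is nonnegative on $\R$, and its real poles are simple with negative residues. So $\im P>0$ in $\HH$ by the minimum principle. Inequality \eqref{poisson} follows from the Poisson representation of a positive harmonic function.
\end{proof}

From now on we fix a pair $(\epsilon,\omega)$ of one of two kinds.
\begin{itemize}
\item \emph{Complex case:} $0\le\epsilon\le\min(1,\sigma)$, and $\omega\in\HH$ is the zero of $H+i\epsilon$.
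\item \emph{Real case:} $\epsilon=0$, and $\omega\in(0,\sigma]$ is a zero of $H$ of order exactly three.
\end{itemize}
A positive $\epsilon$ provides a complex saddle point even where $\rho_n$ vanishes. The real case is needed only for Theorem \ref{thm:airy} and Proposition \ref{prop:opt}. Put
\[
f_\epsilon=f+\frac{i\epsilon}\sigma\log\frac{u-\sigma}u,\qquad q=u-\frac{|\omega|^2}\sigma\log u+\frac{|\omega-\sigma|^2}\sigma\log(u-\sigma).
\]
Then, on $\HH$,
\begin{equation}\label{factor}
f_\epsilon'=Pq',\qquad q'(u)=\frac{(u-\omega)(u-\bar\omega)}{u(u-\sigma)},\qquad|\re f_\epsilon-\re f|\le\pi.
\end{equation}
We use the abbreviations
\[
\eta=\im\omega,\qquad w_0=w(\omega),\qquad W=|w_0|,\qquad\chi=\dist(\omega,\R_-)/|\omega|,
\]
and, for $u\in\overline\HH$,
\[
d=|w(u)-w_0|,\qquad Z=|w(u)|+W,\qquad D=\sqrt{nM}+d.
\]
Note that $\chi|\omega|\le W^2$. Since $w(u)$ and $w_0$ lie in the same quadrant,
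\begin{equation}\label{dZ}
Z\asymp d+W,\qquad dZ/\sqrt2\le|u-\omega|\le dZ.
\end{equation}

\begin{lem}\label{lem:apriori}
We have $\kappa\le\max(4W,8n)$. If $\epsilon=0$ and $\omega\in\HH$, then also $\ell\le\sqrt{nM}$ and $\chi\ge\ell/M$.
\end{lem}

\begin{proof}
Suppose that $W<\kappa/4$. Then $|\omega+\kappa^2/4|<\kappa^2/16$, so $\omega\in\HH$ and $\re(\omega(\omega-\sigma))>0$. Hence $f'(\omega)=-i\epsilon/(\omega(\omega-\sigma))$ has nonpositive imaginary part. By \eqref{imf},
\[
\frac{\im w_0}{|w_0+\kappa/2|^2}\le\frac{n\eta}{|\omega|^2},\qquad\text{that is,}\qquad|\theta(\omega)|^2\le2n\re w_0.
\]
The left side of the last inequality is at least $\kappa^2/16$, and the right side is at most $n\kappa/2$. So $\kappa\le8n$.

Now let $\epsilon=0$ and $\omega\in\HH$, so that $\theta(\omega)=\omega g(\omega)$. Suppose first that $\re\omega\ge0$. Then $\re w_0\ge\max(\im w_0,\kappa/2)$, which gives $p(\omega)\ge\frac23\im w_0$. By \eqref{key}, $p(\omega)\le2\sqrt{nM}$. Thus $\ell\le\sqrt{nM}$, and $\chi=1\ge\ell/M$.

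If $\re\omega<0$, then \eqref{imf} gives $\sum_i|\omega-b_i|^{-2}\le n/|\omega|^2$. Therefore $\pi\ell\le|\omega g(\omega)|\le n+\sqrt{nM}$. Finally,
\[
\pi\ell=\im(\omega g(\omega))\le\eta\sum_i\frac{b_i}{|\omega-b_i|^2}\le\frac{M\eta}{2|\omega|}=\frac{M\chi}2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}
Uniqueness and the bound $x\rho_n(x)\le\sqrt{nM}$ follow from Lemmas \ref{lem:factor} and \ref{lem:apriori} by scaling.

On $(\max a_j,\min b_i)$ put $y=\sqrt u$. Every term of $g$ and of $yg$ is a positive convex function of $y$, and $\mathrm d^2(yg)/\mathrm dy^2\ge2n/y^3$. So $\X=\kappa g+(yg)^2$ is strictly convex in $y$. It tends to infinity at both ends of the interval. Thus $u_+$ exists and is unique, and the same computation gives
\begin{equation}\label{Xconv}
\X''(u_+)\ge ng(u_+)/u_+^2.
\end{equation}
If $x_+\le1$, choose $\sigma=u_+$. Then $f'(\sigma)\le0$ by \eqref{Xf}, so $H(\sigma)=0$ and $H'(\sigma)\le0$. By Lemma \ref{lem:factor}, $H$ has no zero in $\HH$, and $\rho_n(1)=0$. \qed

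\subsection{Lower bounds for the derivatives of the phase}

\begin{lem}\label{lem:lower}
For all $u\in\HH$,
\[
|f_\epsilon'(u)|\ge c\,\frac{|u-\omega|\,|u-\bar\omega|\,\im u}{Z^4D^2(M+D)}.
\]
\end{lem}

\begin{proof}
By \eqref{factor} it suffices to prove that
\begin{equation}\label{Plower}
|P(u)|\ge c\,\frac{|u|\,|u-\sigma|\,\im u}{Z^4D^2(M+D)}.
\end{equation}

\emph{Case 1: $W\le D$.} Then $Z\le3D$, and $\kappa\le8D$ by Lemma \ref{lem:apriori}. Hence $|u|Z\le CD^3$. In \eqref{poisson} we keep only the points $t=-\kappa^2/4-s$ with $Z^2\le s\le2Z^2$. For these,
\[
|t-u|\le3Z^2,\qquad|t-\omega|\le3Z^2,\qquad\sigma-t\ge|u-\sigma|,\qquad\im w(t)\ge Z.
\]
So $\im P(u)\ge c|u-\sigma|Z^{-5}\im u$, which implies \eqref{Plower}.

\emph{Case 2: $W>D$.} Then $W\le Z\le3W$ and $\kappa\le8W$. Put $V=48DW$, and consider any $v$ with $\im v\ge V$ and $|w(v)|\le7W$. We have $p(v)\ge4D$. Since $1\le n\le\min(D,D^2/M)$, inequality \eqref{key} gives $|f'(v)|\im v\ge\min(D,D^2/M)$. Also $|f_\epsilon'(v)-f'(v)|\im v\le1/V\le1/48$. Therefore
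\begin{equation}\label{ref}
|f_\epsilon'(v)|\im v\ge\frac{D^2}{2(M+D)}.
\end{equation}
As $f_\epsilon'(\omega)=0$, this shows that $\eta<V$.

We apply \eqref{ref} to $v=\omega+iV$. By \eqref{dZ}, $|u-\omega|\le V$. So $|u|\le3|v|$, $|u-\sigma|\le3|v-\sigma|$ and $|u-\bar v|\le4V$. It follows that
\[
|P(v)|=|f_\epsilon'(v)|\,\frac{|v|\,|v-\sigma|}{V(V+2\eta)}\ge c\,\frac{D^2}{M+D}\,\frac{|u|\,|u-\sigma|}{V^3}.
\]
The map $P$ does not increase the hyperbolic distance of $\HH$, and $\log|z|$ is $1$-Lipschitz for that distance. Hence
\[
|P(u)|\ge|P(v)|\,\frac{\im u\,\im v}{|u-\bar v|^2}\ge c\,|P(v)|\,\frac{\im u}V.
\]
These two inequalities give \eqref{Plower}.
\end{proof}

\begin{lem}\label{lem:Lambda}
If $\epsilon=0$ and $\omega\in\HH$, then $\Lambda:=\frac12|f''(\omega)|\eta^2\ge c(\ell/\N)^4$.
\end{lem}

\begin{proof}
Letting $u\to\omega$ in Lemma \ref{lem:lower} gives $\Lambda\ge c\eta^4/(W\N)^4$. If $\re w_0\ge\frac12\im w_0$, then $\eta=2\re w_0\im w_0\ge cW\ell$, and we are done.

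Otherwise $\re w_0^2\le-\frac35W^2$, while $\eta\le W^2$. For $t\in[\re\omega-\eta,\re\omega]$ we then have $\im w(t)\ge cW$ and $\sigma-t\ge c|\omega-\sigma|$. So \eqref{poisson} yields $|P(\omega)|\ge cW|\omega-\sigma|/\eta^2$. By Lemma \ref{lem:apriori},
\[
\Lambda=\frac{|P(\omega)|\,\eta^3}{|\omega|\,|\omega-\sigma|}\ge cW\chi\ge c\,\frac{\ell^2}M\ge c\,\frac{\ell^4}{nM^2}.\qedhere
\]
\end{proof}

\section{Auxiliary functions}\label{sec:aux}

\subsection{The amplitudes}
For integers $\kappa\ge0$ and $t>0$ with $t\ne\kappa$, the Bessel functions satisfy
\begin{equation}\label{olver}
|J_\kappa(t)|\le C|\kappa^2-t^2|^{-1/4}e^{-E},\qquad|Y_\kappa(t)|\le C|\kappa^2-t^2|^{-1/4}e^{E}.
\end{equation}
Here $E=\kappa\operatorname{arccosh}(\kappa/t)-\sqrt{\kappa^2-t^2}$ for $t<\kappa$, and $E=0$ for $t>\kappa$. For large $\kappa$ this follows from Olver's uniform Airy approximation \cite[Chapter 11, \S10]{Olver} and the standard bounds for $\mathrm{Ai}$ and $\mathrm{Bi}$. For each fixed $\kappa$ it follows from the behavior at $0$ and $\infty$. Define $A$ and $B$ by
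\[
\phi=w^{-1/2}e^{\Phi}A,\qquad\psi=w^{-1/2}e^{-\Phi}B.
\]

\begin{lem}\label{lem:bessel}
On $\C\setminus\R_-$ we have $|A|\le C$ and $|B|\le C$. For $u>0$ we have $2A(u)B(u)=1+O(1/w(u))$.
\end{lem}

\begin{proof}
At $u=-t^2/4$ we have $4|w|^2=|\kappa^2-t^2|$ and
\begin{equation}\label{negaxis}
|e^\Phi|=|u|^{-\kappa/2}e^{-E},\qquad\phi=|u|^{-\kappa/2}J_\kappa(t),\qquad\psi=-\pi|u|^{\kappa/2}\big(Y_\kappa(t)+iJ_\kappa(t)\big).
\end{equation}
So $A$ and $B$ are bounded by an absolute constant on both sides of the cut. For fixed $\kappa$ they are bounded near $0$ and $\infty$, by the small and large argument asymptotics of $I_\kappa$ and $K_\kappa$. The maximum principle gives the first claim.

The Wronskian relation for $I_\kappa$ and $K_\kappa$ reads
\begin{equation}\label{wronski}
1=u(\phi'\psi-\phi\psi')+\kappa\phi\psi=2AB+\frac uw(A'B-AB').
\end{equation}
For $u>0$, Cauchy's estimate gives $A',B'=O(1/u)$, and the second claim follows.
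\end{proof}

We now define
\begin{equation}\label{hdef}
h(x)=e^{\re\Phi(\omega x)},\qquad\mathcal A(v)=\phi(vx)e^{-\Phi(v)}\frac{h(1)}{h(x)},\qquad\mathcal B(u)=\psi(uy)e^{\Phi(u)}\frac{h(y)}{h(1)}.
\end{equation}
Before scaling, $\omega$ in the definition of $h$ is the solution of \eqref{rho} at $x_0$ in Theorem \ref{thm:sine}, and it is $u_+$ in Theorem \ref{thm:airy}. If $|x-1|\le\chi/4$ and $|y-1|\le\chi/4$, then on $\overline\HH$
\begin{equation}\label{amp}
|\mathcal A(v)|\le C\,\frac{e^{C|x-1|d(v)}}{|w(vx)|^{1/2}},\qquad|\mathcal B(u)|\le C\,\frac{e^{C|y-1|d(u)}}{|w(uy)|^{1/2}}.
\end{equation}
Indeed,
\begin{equation}\label{PhiPhi}
\Phi(vx)-\Phi(v)-\Phi(\omega x)+\Phi(\omega)=\int_1^x\frac{v-\omega}{w(vt)+w(\omega t)}\ud t.
\end{equation}
Here $|w(\omega t)|\asymp W$ and $|w(vt)|^2+|w(\omega t)|^2\ge t|v-\omega|$. So the denominator has modulus at least $cZ(v)$, and \eqref{amp} follows from \eqref{dZ} and Lemma \ref{lem:bessel}.

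\subsection{The residue term}
Let
\[
\mathcal I(x,y)=\frac1{2\pi i}\int_{\bar\omega}^{\omega}\phi(ux)\psi(uy)\ud u,
\]
where the path lies in $\C\setminus\R_-$. In the real case $\mathcal I=0$.

\begin{lem}\label{lem:res}
\begin{enumerate}
\item[\rm(a)] $|\mathcal I(1,1)|\le C(\im w_0+n^{2/3})$.
\item[\rm(b)] Let $\epsilon=0$, $\omega\in\HH$, $T\ge1$ and $\ell^2\ge8TM$. For $x=1+s/\ell$ and $y=1+t/\ell$ with $s,t\in[-T,T]$,
\[
\frac{h(y)}{h(x)}\frac{\mathcal I(x,y)}\ell=\frac{\sin\pi(s-t)}{\pi(s-t)}+O\Big(\frac M{\ell^2}\Big),
\]
with a constant depending only on $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By symmetry, $\pi\mathcal I(1,1)=\im\int2w\phi\psi\ud w$, where $w$ runs along the real axis from $\kappa/2$ to $\re w_0$ and then vertically to $w_0$. The vertical part is $O(\im w_0)$ by Lemma \ref{lem:bessel}.

The horizontal part vanishes if $\re w_0\ge\kappa/2$. For $0<w<\kappa/2$ we have $E\ge w^3/\kappa^2$, so \eqref{olver} and \eqref{negaxis} give $|\im(w\phi\psi)|\le Ce^{-w^3/\kappa^2}$. The horizontal part is therefore always $O(\kappa^{2/3})$, and it is $O(1)$ if $\re w_0\ge\kappa/8$. If $\re w_0<\kappa/8$, then Lemma \ref{lem:apriori} shows that $\kappa\le8n$ or $\kappa\le8\im w_0$. This proves (a).

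(b) By continuity we may take $x\ne y$. With $\mathsf D=u\,\partial_u$, the Bessel equations are $\mathsf D(\mathsf D+\kappa)\phi=u\phi$ and $\mathsf D(\mathsf D-\kappa)\psi=u\psi$. Hence $(x\partial_x-y\partial_y+\kappa)[\phi(ux)\psi(uy)]$ is a primitive in $u$ of $(x-y)\phi(ux)\psi(uy)$. It follows that
\[
\mathcal I(x,y)=\frac{\im\big(e^{\Phi(\omega x)-\Phi(\omega y)}\mathcal M(x,y)\big)}{\pi(x-y)},
\]
where
\[
\mathcal M(x,y)=\big(w(\omega x)+w(\omega y)+x\partial_x-y\partial_y\big)\frac{A(\omega x)B(\omega y)}{w(\omega x)^{1/2}w(\omega y)^{1/2}}.
\]
The last fraction is analytic and $O(1/W)$ for complex $x,y$ within $\chi/2$ of $1$. Also $W\chi\ge\ell^2/M\ge1$. By Cauchy's estimate, $\mathcal M=O(1)$ for $x,y$ within $\chi/4$ of $1$. Since $\mathcal M(x,x)=1$ by \eqref{wronski}, we get $\mathcal M=1+O(|x-y|/\chi)$ for $x,y$ within $\chi/8$ of $1$. Our points lie in this range, because $T/\ell\le\ell/(8M)\le\chi/8$.

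Next, $\im(\Phi(\omega x)-\Phi(\omega y))=\int_y^x\im w(\omega\xi)\ud\xi/\xi$. As $\kappa^2/4\le W^2+|\omega|\le2W^2/\chi$,
\[
\xi\,\partial_\xi\log\im w(\omega\xi)=\frac12+\frac{\kappa^2}{8|w(\omega\xi)|^2}=O(1/\chi).
\]
So the integral equals $\pi(s-t)\big(1+O(1/(\ell\chi))\big)$. Since $1/(\ell\chi)\le M/\ell^2$, this proves (b).
\end{proof}

\section{Deformation of the contours}\label{sec:contours}

\subsection{Construction of the contours}
The function $S=\sqrt{-iP}$ is analytic in $\HH$ and satisfies $|\arg S|<\pi/4$. Put
\[
\tau(u)=-i\int_\omega^uS(z)q'(z)\ud z.
\]
By an \emph{arc} we mean a maximal curve in $\HH$ that issues from $\omega$ and on which $\tau$ is real and monotone. We call it \emph{descending} if $\tau>0$ on it and \emph{ascending} if $\tau<0$. Since $\mathrm dq=i\ud\tau/S$ and $\mathrm df_\epsilon=-S\ud\tau$, we have
\begin{equation}\label{cone}
\pm\,\mathrm d\im q\ge|\mathrm dq|/\sqrt2,\qquad\mp\,\mathrm d\re f_\epsilon\ge|\mathrm df_\epsilon|/\sqrt2,
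\end{equation}
with the upper signs on descending arcs and the lower signs on ascending arcs. As $\tau'\ne0$ on $\HH\setminus\{\omega\}$, distinct arcs meet in $\HH$ only at $\omega$.

In the complex case $\tau$ has a double zero at $\omega$. So there are four arcs, alternately descending and ascending. In the real case $P(u)\sim P'(\omega)(u-\omega)$ with $P'(\omega)>0$, and there are two possibilities.
\begin{itemize}
\item If $\omega=\sigma$, then $\tau$ is asymptotic to a positive multiple of $e^{-3\pi i/4}(u-\omega)^{5/2}$. There is a descending arc at angle $3\pi/10$ and an ascending arc at angle $7\pi/10$.
\item If $\omega<\sigma$, then $\tau$ is asymptotic to a positive multiple of $e^{\pi i/4}(u-\omega)^{7/2}$. There is a descending arc at angle $\pi/2$, and there are ascending arcs at angles $3\pi/14$ and $11\pi/14$.
\end{itemize}

\begin{lem}\label{lem:ends}
One descending arc tends to $\infty$, eventually inside the sector $\pi/5\le\arg u\le4\pi/5$. In the complex case the other descending arc ends in $(0,\sigma)$. One ascending arc ends in $(-\infty,0)$, and the other, if present, ends in $(\sigma,\infty)$.
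\end{lem}

\begin{proof}
The function $\im q(u)-\im u$ is bounded, and $q(u)\sim u$ at infinity. So by \eqref{cone}, an arc on which $\im q$ is unbounded is descending and tends to $\infty$ in the stated sector.

On any other arc, \eqref{cone} gives $\int|\mathrm dq|<\infty$. Such an arc stays away from the singularities of $q$, and by the monotonicity of $\im q$ it does not return to $\omega$. It therefore has finite length and ends at a real point $t\notin\{0,\sigma,\omega\}$. Near $t$ we have $\im q(u)-\im q(t)\sim q'(t)\im u$. Hence a descending arc can end only where $q'<0$, that is, in $(0,\sigma)$. An ascending arc can end only outside $[0,\sigma]$.

In the complex case, suppose that both descending arcs ended in $(0,\sigma)$, or that both tended to $\infty$. They would then enclose an ascending arc and leave it no admissible endpoint. So there is one of each kind. Together they separate $(-\infty,0)$ from $(\sigma,\infty)$, and one ascending arc lies on each side.

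In the real case $\im q=\im q(\omega)$ on $(0,\sigma)$, so the descending arc cannot end there. It tends to $\infty$, and the ascending arcs end on their respective sides of it.
\end{proof}

Let $\Sigma$ be the union of the descending arcs and their mirror images, oriented downwards. Let $\Gamma$ be the union of the ascending arcs and their mirror images, oriented counterclockwise. It is a closed curve, or two closed curves touching at $\omega$, and it surrounds all the $a_j$.

\subsection{Estimates along the contours}
Put $m(u)=\dist(u,\{0,\sigma,\omega,\bar\omega\})$ and $\Delta(u)=|\re f_\epsilon(u)-\re f_\epsilon(\omega)|$. By \eqref{cone}, $\Delta$ increases along each arc. Since $|q''/q'|\le4/m$, we have
\begin{equation}\label{whitney}
|q'(z)|\asymp|q'(u)|\qquad\text{for }|z-u|\le m(u)/2.
\end{equation}

\begin{lem}\label{lem:geom}
Let $\gamma$ be an arc.
\begin{enumerate}
\item[\rm(a)] If $u$ lies on a descending arc and $v$ on an ascending arc, then $|u-v|\ge c\max(m(u),m(v))$.
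\item[\rm(b)] For $|x-1|\le\chi/4$ and $s>0$,
\[
\int_{\gamma\cap\{d\le s\}}\frac{|\mathrm du|}{\sqrt{m(u)|w(ux)|}}\le C\sqrt s.
\]
\item[\rm(c)] On $\gamma$,
\[
\Delta\ge c\,\frac{d^4}{D^2(M+D)},\qquad\text{and consequently}\qquad\Delta\ge c\,\frac d\N-C.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) On its way from $\omega$ to $u$, the arc travels a distance at least $m(u)/2$ inside the disc in \eqref{whitney}. By \eqref{cone},
\[
\im q(u)-\im q(v)\ge\im q(u)-\im q(\omega)\ge c\,m(u)|q'(u)|.
\]
With \eqref{whitney} this forces $|u-v|\ge c\,m(u)$. The same argument applies to $m(v)$.

(b) We first show that the length of $\gamma$ in any disc of radius $t$ is at most $Ct$. For a disc with center $u$ and $t\le m(u)/2$, the oscillation of $\im q$ on its intersection with $\HH$ is at most $Ct|q'(u)|$. As $\im q$ is monotone on $\gamma$, the claim follows from \eqref{cone} and \eqref{whitney}. In a general disc, the part where $m\ge t$ is covered by boundedly many discs of this special kind. For each $j\ge0$, so is the part where $2^{-j-1}t\le m\le2^{-j}t$, with radii at most $2^{-j}t$. Summing over $j$ proves the claim.

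Let $\gamma_t=\gamma\cap\{|u-\omega|\le t\}$. By the claim, $\int_{\gamma_t}|u-z|^{-\lambda}|\mathrm du|\le Ct^{1-\lambda}$ for all $z\in\C$ and $\lambda\in\{\frac12,\frac34\}$. Hence, for all $z$ and $z'$,
\[
\int_{\gamma_t}|u-z|^{-1/2}|u-z'|^{-1/4}|\mathrm du|\le Ct^{1/2}\big(t+|\omega-z'|\big)^{-1/4}.
\]
This is immediate if $|\omega-z'|\ge2t$. Otherwise we bound the integrand by $|u-z|^{-3/4}+|u-z'|^{-3/4}$.

Now take $z\in\{0,\sigma,\omega,\bar\omega\}$ and $z'=-\kappa^2/(4x)$, so that $|\omega-z'|\asymp W^2$. By \eqref{dZ}, the set $\gamma\cap\{d\le s\}$ lies in $\gamma_t$ with $t=s(s+2W)$. For this $t$ the right side is at most $C\sqrt s$.

(c) Let $u\in\gamma$ and $t=|u-\omega|$. Choose $t'\in[t/4,t/2]$ at distance at least $t/16$ from both $|\omega|$ and $|\omega-\sigma|$. Before reaching $u$, the arc passes through a point $u'$ with $|u'-\omega|=t'$, and $m(u')\ge t/16$. Consider the piece of $\gamma$ of length $\delta t$ that follows $u'$, where $\delta$ is a small absolute constant.

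If $\im u'\ge2\delta t$, the whole piece has imaginary part at least $\delta t$. Otherwise the piece lies within $3\delta t$ of $\R$. Since $q'$ is real on $\R$ and $|q''/q'|\le4/m$, the argument of $q'$ on the piece is within $O(\delta)$ of a multiple of $\pi$. By \eqref{cone}, the tangent then makes an angle of at least $\pi/6$ with the horizontal. In both cases, half of the piece has imaginary part at least $\delta t/4$.

On the piece, the distances to $\omega$ and $\bar\omega$ are at least $ct$. By \eqref{dZ}, the quantities $d$, $Z$ and $D$ are comparable to their values at $u$. So \eqref{cone} and Lemma \ref{lem:lower} give
\[
\Delta(u)\ge c\,\frac{t^4}{Z^4D^2(M+D)}\ge c\,\frac{d^4}{D^2(M+D)}.
\]
For $d\le\sqrt{nM}$ the right side is at least $c(d/\N)^4$. For $d\ge\sqrt{nM}$ it is at least $cd^2/(M+d)\ge cd\sqrt{n/M}\ge cd/\N$. This gives the second inequality.
\end{proof}

\subsection{The resulting formula for the kernel}

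\begin{prop}\label{prop:repr}
For $|x-1|\le\chi/4$ and $|y-1|\le\chi/4$,
\[
K_n(x,y)=\mathcal I(x,y)+\frac{h(x)}{h(y)}\,\mathcal E(x,y),\qquad
\mathcal E(x,y)=\frac1{(2\pi i)^2}\int_\Sigma\ud u\oint_\Gamma\ud v\,\frac{\mathcal A(v)\mathcal B(u)}{v-u}\,e^{f(u)-f(v)}.
\]
For $u$ and $v$ on the arcs, the integrand at $(u,v)$, $(\bar u,v)$, $(u,\bar v)$ and $(\bar u,\bar v)$ has modulus at most $C\mathcal G_y(u)\mathcal G_x(v)$, where
\begin{equation}\label{G}
\mathcal G_x(u)=\frac{\exp\big(-\Delta(u)+C|x-1|d(u)\big)}{\sqrt{m(u)|w(ux)|}}.
\end{equation}
\end{prop}

\begin{proof}
The bound follows from \eqref{factor}, \eqref{amp}, Lemma \ref{lem:geom}(a) and $|u-\bar v|\ge|u-v|$. The double integral converges absolutely, by Lemma \ref{lem:geom}(b) and the decay of $\psi$ along $\Sigma$.

Let
\[
F(u)=\frac1{2\pi i}\oint_{\gamma_a}\frac{\phi(vx)}{R(v)(v-u)}\ud v
\]
for $u$ outside $\gamma_a$. This is a rational function, and $RF$ has poles only at the $b_i$. We may thus open $\gamma_b$ to $\Sigma$, and obtain
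\[
K_n(x,y)=\frac1{2\pi i}\int_\Sigma\psi(uy)R(u)F(u)\ud u.
\]
If $\gamma_a$ is replaced by $\Gamma$ in the definition of $F$, we get $F(u)$ for $u$ outside $\Gamma$ and $F(u)+\phi(ux)/R(u)$ for $u$ inside. The part of $\Sigma$ inside $\Gamma$ runs from $\omega$ to $\bar\omega$, and it is empty in the real case. This proves the formula.
\end{proof}

\section{Proofs of asymptotic results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sine}}
We may assume that $T\ge1$, and constants may now depend on $T$. Take $\epsilon=0$, and let $\omega\in\HH$ be the zero of $f'$. For $C_T$ large, Lemma \ref{lem:res}(b) applies, because $\N^2\ge M$. Its error term satisfies $M/\ell^2\le(\N/\ell)^4$, because $\ell^2\le nM$. By Proposition \ref{prop:repr} and Lemma \ref{lem:Lambda}, it remains to prove that
\begin{equation}\label{goal}
\mathcal E(x,y)=O(\ell/\Lambda).
\end{equation}

On the disc $|u-\omega|\le\eta/2$, the Schwarz--Pick lemma gives $P(u)/P(\omega)=1+O(|u-\omega|/\eta)$. Hence both $f'(u)/(f''(\omega)(u-\omega))$ and $\tau'(u)/(\tau''(\omega)(u-\omega))$ are $1+O(|u-\omega|/\eta)$. So for a small absolute $\delta$ there is a conformal map $U$ from $|\zeta|<2\delta$ into this disc with
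\[
U(0)=\omega,\qquad|U'(0)|=\eta,\qquad U'(\zeta)=U'(0)(1+O(\zeta)),\qquad\tau(U(\zeta))=\tfrac12|\tau''(\omega)|\eta^2\zeta^2.
\]
It takes the real axis into $\Sigma$ and the imaginary axis into $\Gamma$. Since $\mathrm df=-S\ud\tau$,
\begin{equation}\label{morse}
f(U(\zeta))-f(\omega)=-\Lambda e^{i\vartheta}\zeta^2(1+O(\zeta)),\qquad|\vartheta|\le\pi/4.
\end{equation}
We call the images of $[-\delta,\delta]$ and $[-i\delta,i\delta]$, and their mirror images, the local parts of the contours. On the disc $|u-\omega|\le\eta/2$ we have $d\le C\eta/W\le C\ell$. So \eqref{amp} gives $\mathcal A,\mathcal B=O(W^{-1/2})$ there.

\emph{At least one variable is not local.} Then $\Delta(u)+\Delta(v)\ge c\Lambda$, by \eqref{morse} and the monotonicity of $\Delta$. For $C_T$ large, the term $C|x-1|d\le CTd/\ell$ in \eqref{G} is absorbed by Lemma \ref{lem:geom}(c). By Lemma \ref{lem:geom}(b), the contribution is at most
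\[
Ce^{-c\Lambda}\Big(\sum_{j\ge1}e^{-cj}\sqrt{j\N}\Big)^2\le C\N e^{-c\Lambda}\le C\ell/\Lambda.
\]

\emph{Both variables are local, in opposite half-planes.} Then $|u-v|\ge\eta$. By \eqref{morse}, the contribution is at most $C(\eta W)^{-1}(\eta/\sqrt\Lambda)^2\le C\ell/\Lambda$.

\emph{Both variables are local, in the same half-plane.} By symmetry we may take this to be $\HH$. Put $u=U(\xi)$ and $v=U(i\xi')$. Up to a constant factor, the contribution is
\[
\int_{-\delta}^\delta\int_{-\delta}^\delta\frac{G(\xi,i\xi')}{i\xi'-\xi}\,e^{f(U(\xi))-f(U(i\xi'))}\ud\xi\ud\xi',
\]
where
\[
G(\zeta,\zeta')=\mathcal B(U(\zeta))\,\mathcal A(U(\zeta'))\,U'(\zeta)U'(\zeta')\,\frac{\zeta'-\zeta}{U(\zeta')-U(\zeta)}.
\]
The function $G$ is analytic and $O(\eta/W)=O(\ell)$ for $|\zeta|,|\zeta'|<2\delta$. Write $\lambda=\xi^2+\xi'^2$. By Cauchy's estimate and \eqref{morse}, the integrand equals
\[
\frac{G(0,0)}{i\xi'-\xi}\,e^{-\Lambda e^{i\vartheta}\lambda}+O\big(\ell(1+\Lambda\lambda)e^{-\Lambda\lambda/2}\big).
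\]
The first term is odd in $(\xi,\xi')$ and integrates to zero. The second integrates to $O(\ell/\Lambda)$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $C_1$ be the constant of Theorem \ref{thm:sine} for $T=1$. If $\ell\ge C_1\N$, that theorem with $s=t=0$ gives \eqref{main}. If $\ell<C_1\N$, it suffices to show that $|K_n(1,1)|\le C\N$.

As $\epsilon\downarrow0$, the zero of $H+i\epsilon$ stays bounded and away from the poles of $H$. Each of its limit points is a zero of $H$ in $\overline\HH$. At a zero in $\HH$ we have $\im w=\pi\ell$. At a real zero we have $\im w=0$, because $\im H>0$ on $(-\infty,-\kappa^2/4)$. We can therefore fix $\epsilon\in(0,\min(1,\sigma)]$ such that $\im w_0\le\pi\ell+1$.

By Lemma \ref{lem:res}(a), $|\mathcal I(1,1)|\le C\N$. By Lemma \ref{lem:geom}(b) and (c), the integral of $\mathcal G_1$ over each arc is at most $C\sqrt\N$. So $|\mathcal E(1,1)|\le C\N$, and Proposition \ref{prop:repr} finishes the proof. \qed

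\subsection{Proof of Theorem \ref{thm:limit}}
We return to unscaled parameters, and constants may depend on the sequence. Since $M=O(n)$, Theorem \ref{thm:main} reduces the convergence statement to showing that $n\rho_n(n^2x_n)\to\varrho(x)$ whenever $x_n\to x>0$. This also implies the continuity of $\varrho$. Put
\[
k_n=\kappa/n,\qquad\theta_n(u)=\sqrt{x_nu+k_n^2/4}-k_n/2,\qquad F_n(u)=ug(u)/n-\theta_n(u).
\]
The function $F_n$ has at most one zero $u_n\in\HH$. If this zero exists, then $n\rho_n(n^2x_n)=\im\theta_n(u_n)/(\pi x_n)$, and otherwise $\rho_n(n^2x_n)=0$.

The $F_n$ converge locally uniformly on $\HH$ to the corresponding function $F$ built from $g_\infty$, $k$ and $x$. This limit is unbounded on the imaginary axis, so it is not identically zero. By Hurwitz's theorem $F$ has at most one zero in $\HH$, so $\varrho$ is well defined. If $F$ has a zero, then $u_n$ converges to it and we are done.

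Suppose that $F$ has no zero, but that $\im\theta_n(u_n)\ge c$ along a subsequence. Then $|u_n|\ge c$. If $\re u_n<0$, the bound on $\chi$ in Lemma \ref{lem:apriori} gives $\im u_n\ge c|u_n|$. If $\re u_n\ge0$, then
\[
x_n\im u_n=(2\re\theta_n(u_n)+k_n)\im\theta_n(u_n)\ge c|u_n|^{1/2}.
\]
In both cases $\im u_n\ge c|u_n|^{1/2}$. Since $u_n$ leaves every compact subset of $\HH$, we get $u_n\to\infty$. Tightness of the two measures now gives
\[
g(u_n)/n=O(1/|u_n|)+o(1/\im u_n)=o(|u_n|^{-1/2}).
\]
But $|g(u_n)/n|=|\theta_n(u_n)/u_n|\asymp|u_n|^{-1/2}$. This contradiction proves the convergence.

For the last assertion it suffices to prove that the mean empirical measures of $Y^*Y/n^2$ are tight on $(0,\infty)$. Rescaling $X_1$ and $X_2$ by reciprocal factors, we may assume that $\beta=1$. Completing the square in \eqref{model} gives $X_1=\Omega^*X_2^*+G_1$, where $G_1$ is a standard Ginibre matrix independent of $X_2$. In suitable bases, $X_2$ has independent Gaussian entries with variances $1/(b_i-a_j)$. These variances are bounded above and below, so $\mathbb E\Tr Y^*Y=O(n^3)$.

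The function $\mathcal L(X)=\log\det X^*X$ is plurisubharmonic. Let $G$ be a standard Ginibre matrix with $n$ columns and at least $n$ rows, and let $X$ be independent of $G$. Averaging over $e^{it}X$ gives
\[
\mathbb E\mathcal L(G+X)\ge\mathbb E\mathcal L(G)\ge n\log n-Cn.
\]
Now $X_2$ is, in law, a fixed multiple of a Ginibre matrix plus an independent matrix. Moreover $Y=(\Omega^*\Xi+G_2)\Xi$, where $\Xi=(X_2^*X_2)^{1/2}$ and $G_2=G_1X_2\Xi^{-1}$ is a Ginibre matrix independent of $X_2$. Hence $\mathbb E\mathcal L(Y)\ge2n\log n-Cn$. Together with the bound on the trace, this shows that $|\log x|$ has bounded integral under the mean empirical measures. Tightness follows. \qed

\subsection{Proof of Theorem \ref{thm:airy}}
Constants may now depend on $\delta$ and on the bound for $s$ and $t$. Scale so that $x_+=1$, and take $\sigma=\omega=u_+$. By \eqref{Xf},
\[
f'(\omega)=f''(\omega)=0,\qquad f'''(\omega)=\frac{\X''(\omega)}{2W}>0,\qquad W=\frac\kappa2+\omega g(\omega).
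\]
So we are in the real case, and $\mathcal I=0$.

The hypotheses give $n\le\omega g(\omega)\le Cn$. Hence $W\asymp n$ and $\omega\asymp n^2$. They also give $|f'|\le Cn/\omega$ on the disc $|u-\omega|\le\delta\omega/2$, while $f'''(\omega)\ge cn/\omega^3$ by \eqref{Xconv}. Put $\lambda=(2/f'''(\omega))^{1/3}\asymp\omega n^{-1/3}$. Then $\varsigma=2W/\lambda\asymp n^{-2/3}$. For $u=\omega+\lambda z$ with $|u-\omega|\le c\omega$,
\[
\lambda f'(u)=z^2\big(1+O(n^{-1/3}z)\big).
\]
By \eqref{cone}, $\Delta\ge c|z|^3$ on each arc up to its first exit from this smaller disc. After the first exit, $\Delta\ge c(n+d)$ by monotonicity and Lemma \ref{lem:geom}(c). By Proposition \ref{prop:repr} and Lemma \ref{lem:geom}(b), the part of $\mathcal E$ in which one variable is past the first exit is $O(e^{-cn})$.

In the remaining part put also $v=\omega+\lambda z'$. The rescaled arcs converge, with their tangents, to the rays at angles $3\pi/10$ and $7\pi/10$. For bounded $z$ and $z'$, Lemma \ref{lem:bessel}, Cauchy's estimate and \eqref{PhiPhi} give
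\[
2W\mathcal A(v)\mathcal B(u)\to e^{sz'-tz}.
\]
The rescaled integrand is dominated by $C|zz'|^{-1/2}\exp(-c|z|^3-c|z'|^3)$. Therefore
\[
\varsigma\,\mathcal E(x,y)\to\frac1{(2\pi i)^2}\int_{\infty e^{3\pi i/10}}^{\infty e^{-3\pi i/10}}\ud z\int_{\infty e^{-7\pi i/10}}^{\infty e^{7\pi i/10}}\ud z'\,\frac{e^{z^3/3-tz-z'^3/3+sz'}}{z'-z}.
\]
This is the standard double integral for the Airy kernel. \qed

\subsection{Proof of Proposition \ref{prop:opt}}
First take $n=1$, $L=M$, $\Omega=0$, $\beta=1$ and $Q=I$. Then
\[
\X(u)=\frac M{1-u}\Big(\frac1u+\frac M{1-u}\Big),\qquad x_+\le\X(M^{-1/2})=M^2+3M^{3/2}+O(M).
\]
So for large $M$ the function $\rho_1$ vanishes on $[M^2+4M^{3/2},M^2+5M^{3/2}]$. On the other hand, $Y^*Y$ is the product of two independent Gamma variables of shape $M$. By the central limit theorem, it falls in this interval with probability at least $c$. Hence $xK_1(x,x)\ge cM^{1/2}$ somewhere in the interval, and $t\ge\frac12$.

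Next we construct a cusp. For an integer $k\to\infty$ take $L=n=22k$ and $M=40k$, and put $\omega=(24k)^2$. Let $13k$ of the $a_j$ equal $0$ and $9k$ of them equal $2\omega$. Let all $b_i$ equal $3\omega$, and take $\sigma=5\omega/2$. Then
\[
\frac\omega k f'(\omega\xi)=\frac{13}\xi+\frac9{\xi-2}-\frac{40}{\xi-3}-\frac{24}{\sqrt\xi}=-12(\xi-1)^3+O\big((\xi-1)^4\big).
\]
So we are in the real case with $\omega<\sigma$, and $\rho_n(1)=0$ by Lemma \ref{lem:factor}.

We repeat the proof of Theorem \ref{thm:airy} with $x=y=1$, $W=24k$ and $\lambda=\omega(3k)^{-1/4}$. The local phase is now $-z^4$, and we obtain
\[
\frac{2W}\lambda K_n(1,1)\to\frac J{(2\pi i)^2},\qquad J=\int_{\Sigma_0}\ud z\int_{\Gamma_0}\ud z'\,\frac{e^{z'^4-z^4}}{z'-z}.
\]
Here $\Sigma_0$ is the imaginary axis, oriented downwards. The contour $\Gamma_0$ consists of the wedge from $\infty e^{3\pi i/14}$ through $0$ to $\infty e^{-3\pi i/14}$ and of its image under $z'\mapsto-z'$.

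Multiplying the exponent by $\mu>0$ multiplies $J$ by $\mu^{-1/4}$. Differentiating at $\mu=1$ gives
\[
-\frac J4=\iint(z'^3+z'^2z+z'z^2+z^3)\,e^{z'^4-z^4}\ud z'\ud z.
\]
The terms odd in $z$ vanish, and so does the term $z'^3$, which is an exact differential. Thus
\[
-\frac J4=\int_{\Sigma_0}z^2e^{-z^4}\ud z\int_{\Gamma_0}z'e^{z'^4}\ud z'=\frac i2\,\Gamma\Big(\frac34\Big)\cdot(-i\sqrt\pi)\ne0.
\]
Therefore $K_n(1,1)-\rho_n(1)\asymp\lambda/W\asymp k^{3/4}$, and $s+t\ge\frac34$. \qed

\subsection{Proof of Theorem \ref{thm:hard}}
Constants may now depend on $\kappa$ and $\nu$. Scale so that $T_n=1$, and order the $b_i$ increasingly. Then $b_M\to0$.

Let $\gamma$ be the positively oriented boundary of the sector $\{|u|\le1,\ |\arg u|\le2\pi/3\}$. As in the proof of Proposition \ref{prop:repr}, we may replace $\gamma_b$ by $\gamma$ in \eqref{kernel}, and then replace $\gamma_a$ by the circle $|v|=2$. The residue at $v=u$ contributes $\oint_\gamma\phi(ux)\psi(uy)\ud u=0$.

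For every integer $l\ge1$ we have $0\le\sum_ib_i^l-\sum_ja_j^l\le l\,b_M^{l-1}$, and this difference equals $1$ for $l=1$. Expanding the logarithm shows that $R(u)\to u^{-\nu}e^{1/u}$ locally uniformly on $\C\setminus\{0\}$.

On the straight sides of $\gamma$ we have, for $t\ge0$,
\[
|u-t|\ge\frac{|u|+t}2,\qquad\partial_t\log|u-t|\ge\frac1{2(|u|+t)}.
\]
Also $\sum_{j\le n}(b_j-a_j)\ge1-\nu b_M\ge\frac12$ for large $n$. So on these sides
\[
|R(u)|\le\Big(\frac2{|u|+b_n}\Big)^\nu\exp\Big(-\frac1{4(|u|+b_n)}\Big)\le C.
\]
The function $\psi$ has at most a logarithmic singularity at $0$. By dominated convergence, $K_n\to K^{(1)}$ locally uniformly, where
\[
K^{(t)}(x,y)=\frac1{(2\pi i)^2}\oint_\gamma\ud u\oint_{|v|=2}\ud v\,\frac{\phi(vx)\psi(uy)}{v-u}\Big(\frac vu\Big)^\nu e^{t/u-t/v}.
\]
Rescaling the variables gives $K^{(t)}(x,y)=tK^{(1)}(tx,ty)$, which tends to $0$ as $t\downarrow0$. Moreover $\partial_tK^{(t)}(x,y)=F_1(tx)F_2(ty)$, where
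\begin{align*}
F_1(x)&=\frac1{2\pi i}\oint_{|v|=2}\phi(vx)v^{\nu-1}e^{-1/v}\ud v=(-1)^\nu\sum_{j\ge0}\frac{(-x)^j}{j!\,(j+\kappa)!\,(j+\nu)!},\\
F_2(y)&=\frac1{2\pi i}\oint_\gamma\psi(uy)u^{-\nu-1}e^{1/u}\ud u=\frac{(-1)^\nu}{2\pi i}\int_{\frac12+i\R}\frac{\Gamma(s+\nu)\Gamma(s+\kappa)}{\Gamma(1-s)}\,y^{-s}\ud s.
\end{align*}
For $F_2$ we used the Mellin transform $\Gamma(s)\Gamma(s+\kappa)$ of $\psi$, Hankel's integral for $1/\Gamma(1-s-\nu)$, and the reflection formula. Up to the common sign $(-1)^\nu$, the functions $F_1$ and $F_2$ are the two Meijer G-functions in the statement. Integrating over $t\in(0,1)$ proves the theorem. \qed

\end{document}
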